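\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Extreme cycles and selfsimilar kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hadamard pair in $\br^d$ determines a selfsimilar measure $\mu$ and a representation of the Cuntz algebra $\mathcal O_N$ on $L^2(\mu)$. Dutkay and Jorgensen proved that the extreme cycles of the pair generate orthonormal families of exponentials, which span mutually disjoint irreducible subrepresentations with explicit models on infinite words. We give a short self-contained proof. Orthogonality, injectivity of the encoding, irreducibility and disjointness are all instances of one elementary fact: a kernel that satisfies a certain selfsimilarity identity is a multiple of the Kronecker delta.
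\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A selfsimilar measure can be singular and still have an orthonormal basis of exponential functions \cite{JoPe98}. In the standard construction, the measure comes from iterating finitely many affine contractions, and the frequencies come from iterating a dual family of affine expansions. A complex Hadamard matrix links the two families.

The link has an operator form. Recall that a representation of the Cuntz algebra $\mathcal O_N$ \cite{Cun77} is a family of operators on a Hilbert space, indexed by a set $L$ with $N$ elements, such that
\begin{equation}\label{eqcuntz}
S_l^*S_{l'}=\delta_{ll'}I,\quad(l,l'\in L),\qquad\sum_{l\in L}S_lS_l^*=I.
\end{equation}
The Hadamard matrix produces such a family on the $L^2$-space of the measure. The main theorem of Dutkay and Jorgensen \cite[Theorem 3.4]{DJ12} attaches an irreducible subrepresentation, with a Fourier basis, to each extreme cycle of the dual system. Their proof has three inputs. A lattice description of the extreme cycles controls the frequencies. The infinite product for the Fourier transform of the measure, with a quadrature mirror identity, gives orthogonality. The correspondence of \cite{BJKW00} between intertwiners and fixed points of a compressed map gives irreducibility and disjointness.

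Other approaches are known. In dimension one, Dutkay, Picioroaga and Song \cite[Section 3.1]{DPS14} get orthogonality from \eqref{eqcuntz} by padding words to a common length and comparing them. Once orthogonality and injectivity of the encoding are established, irreducibility and disjointness follow from the theory of permutative representations of Bratteli and Jorgensen \cite[Section 2]{BrJo99}. They also follow from the atoms of a projection valued measure, as in \cite[Section 5.3]{DHJ15}. More general results, based on dilations and random walks, appear in \cite{ChDu20} and \cite[Theorem 3.5]{CDPW22}.

Our proof rests on the identity
\begin{equation}\label{eqK}
K(\sigma_l(s),\sigma_{l'}(t))=\delta_{ll'}K(s,t),
\end{equation}
where $s,t$ are frequencies and the $\sigma_l$ are the affine expansions. A few lines show that every solution $K$ is a multiple of $\delta_{st}$. The Gram matrix of the exponentials is a solution, and so are the Gram matrix of their code words and the matrix of any intertwiner. These three substitutions prove the theorem. We use no Fourier transform, lattice theorem, dilation, projection valued measure or limit of operators.

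Both ingredients have precedents. A recursion like \eqref{eqK}, for the finitely many shifts of a periodic word, occurs in the proof of \cite[Theorem 2.3]{DJ12}. The observation that two points contract together when they follow the same digits is used in \cite[Lemma 4.4]{DJ12} and, in the form closest to ours, in \cite[Section 2]{ChDu20}. In the latter paper it verifies a hypothesis of a general irreducibility criterion, and orthogonality is quoted separately. Our contribution is to solve \eqref{eqK} for arbitrary scalar kernels on the whole frequency set. Then nothing has to be lifted from the cycle to the full space, and orthogonality and injectivity no longer need arguments of their own.

The rest of this section fixes notation and verifies the Cuntz relations. Section 2 contains the theorem and its proof. In section 3 we recover, as a corollary, the irreducibility and disjointness of the word representations, on which the proof in \cite{DJ12} depends.

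\begin{definition}\label{defhad}
Put $e_t(x)=e^{2\pi it\cdot x}$ for $t,x\in\br^d$. Let $R$ be a $d\times d$ integer matrix whose eigenvalues have modulus greater than $1$. Let $B,L\subset\bz^d$ both contain $0$ and have $N\geq2$ elements. Set $\tau_b(x)=R^{-1}(x+b)$ for $b\in B$. There is a unique nonempty compact set $X_B$ with $X_B=\bigcup_b\tau_b(X_B)$, and a unique Borel probability measure $\mu_B$ on $X_B$ with
\begin{equation}\label{eqinv}
\int f\,d\mu_B=\frac1N\sum_{b\in B}\int f\circ\tau_b\,d\mu_B
\end{equation}
for all Borel functions $f\geq0$; see \cite{Hut81}. The measure has \emph{no overlap} if $\mu_B(\tau_b(X_B)\cap\tau_{b'}(X_B))=0$ for $b\neq b'$. We call $(B,L)$ a \emph{Hadamard pair} if
$$H:=N^{-1/2}\big(e^{2\pi iR^{-1}b\cdot l}\big)_{b\in B,\,l\in L}$$
is unitary. We assume both properties from now on, and for $l\in L$ and $f\in L^2(\mu_B)$ we set
\begin{equation}\label{eqS}
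(S_lf)(x)=e_l(x)f(Rx-b),\quad(x\in\tau_b(X_B),\ b\in B).
\end{equation}
\end{definition}

The next statement is part of \cite[Proposition 1.4]{DJ12}. We include a proof for completeness.

\begin{proposition}\label{prcuntz}
The operators $(S_l)_{l\in L}$ on $L^2(\mu_B)$ satisfy \eqref{eqcuntz}.
\end{proposition}

\begin{proof}
By \eqref{eqinv}, the map $Uf=N^{-1/2}(f\circ\tau_b)_{b\in B}$ is an isometry from $L^2(\mu_B)$ to $L^2(\mu_B)^B$, and $\tau_b^{-1}$ takes null sets to null sets. Given functions $(g_b)_{b\in B}$, let $g=g_b\circ\tau_b^{-1}$ on $\tau_b(X_B)$, with any choice on the overlaps. The overlaps are null, so $g\circ\tau_b=g_b$ almost everywhere. Hence $U$ is unitary, and $(S_lf)\circ\tau_b=(e_l\circ\tau_b)f$. The last formula says that
$$U\Big(\sum_{l\in L}S_lf_l\Big)=H\big(e_{(R^T)^{-1}l}\,f_l\big)_{l\in L}.$$
Since $H$ is unitary and $|e_t|=1$, the map $T:(f_l)_{l\in L}\mapsto\sum_lS_lf_l$ is unitary. The equations $T^*T=I$ and $TT^*=I$ are \eqref{eqcuntz}.
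\end{proof}

\section{Kernels associated to extreme cycles}

An extreme cycle generates a set of frequencies, and its digits generate a set of infinite words. We define both sets and then state the theorem that relates them.

\begin{definition}\label{defcyc}
Let $\sigma_l(t)=R^Tt+l$ for $l\in L$. For a finite word $u=u_1\dots u_n$ over $L$, let $\sigma_u=\sigma_{u_1}\circ\dots\circ\sigma_{u_n}$. An \emph{$L$-cycle} with \emph{word} $w(C)=l_0\dots l_{p-1}$ is a set $C=\{x_0,\dots,x_{p-1}\}$ of $p$ distinct points of $\br^d$ with $(R^T)^{-1}(x_j+l_j)=x_{j+1}$, where $l_j\in L$ and indices are read modulo $p$. Equivalently,
\begin{equation}\label{eqcyc}
\sigma_{l_j}(-x_{j+1})=-x_j.
\end{equation}
The cycle is \emph{$B$-extreme}, or just \emph{extreme}, if $\big|\frac1N\sum_{b\in B}e^{2\pi ib\cdot x_j}\big|=1$ for all $j$. In this case, let $\Lambda(C)$ be the smallest set that contains $-C$ and is mapped into itself by every $\sigma_l$. Let $\HH(C)$ be the closed span of $\{e_\lambda:\lambda\in\Lambda(C)\}$ in $L^2(\mu_B)$.
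\end{definition}

\begin{definition}\label{defword}
For a nonempty finite word $w$ over $L$, write $\underline w=www\dots$ and $\Gamma(w)=\{u\underline w:u\text{ a finite word}\}$. Denote the standard basis of $l^2(\Gamma(w))$ by $\ket\omega$, $\omega\in\Gamma(w)$. The maps $\omega\mapsto l\omega$ are injective and their ranges partition $\Gamma(w)$, so
$$\rho_w(S_l)\ket\omega=\ket{l\omega}$$
defines a representation $\rho_w$ of $\mathcal O_N$. The word $w$ is \emph{minimal} if it is not a power of a shorter word.
\end{definition}

\begin{theorem}\label{thmain}\cite[Theorem 3.4]{DJ12}
Let $(B,L)$ be a Hadamard pair such that $\mu_B$ has no overlap, and let $C,C'$ be extreme cycles.
\begin{enumerate}
\item $\HH(C)$ is invariant under all $S_l$ and $S_l^*$.
\item $(e_\lambda)_{\lambda\in\Lambda(C)}$ is an orthonormal basis of $\HH(C)$, on which $S_le_\lambda=e_{\sigma_l(\lambda)}$.
\item If $C\neq C'$, then $\HH(C)\perp\HH(C')$.
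\item For each $\lambda\in\Lambda(C)$ there is exactly one infinite word $\epsilon_C(\lambda)=\omega_1\omega_2\dots$ with $S_{\omega_n}^*\dots S_{\omega_1}^*e_\lambda\neq0$ for all $n$. The formula $W_Ce_\lambda=\ket{\epsilon_C(\lambda)}$ defines a unitary $W_C:\HH(C)\to l^2(\Gamma(w(C)))$ with $W_CS_l=\rho_{w(C)}(S_l)W_C$ for all $l$. The word $w(C)$ is minimal.
\item The representation on $\HH(C)$ is irreducible. If $C\neq C'$, it is disjoint from the one on $\HH(C')$, that is, there is no nonzero intertwiner between them.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{DJ12} the pair is assumed to be \emph{regular}: there is no overlap, and the vectors $\sum_{k=0}^nR^kb_k$, $b_k\in B$, $n\ge 0$, span $\br^d$. We do not need the spanning condition.
\end{remark}

The first lemma says how the isometries act on our exponentials, and the second solves \eqref{eqK}.

\begin{lemma}\label{lemr}
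Let $\Lambda$ be the union of the sets $\Lambda(C)$ over all extreme cycles.
\begin{enumerate}
\item $S_le_\lambda=e_{\sigma_l(\lambda)}$ for all $\lambda\in\Lambda$ and $l\in L$.
\item Each $\lambda\in\Lambda$ equals $\sigma_l(r\lambda)$ for a unique $l\in L$ and a unique point $r\lambda\in\Lambda$. If $\lambda\in\Lambda(C)$, the sequence $(r^n\lambda)_{n\geq0}$ stays in $\Lambda(C)$ and eventually runs periodically through $-C$. In particular, $\Lambda(C)\cap\Lambda(C')=\emptyset$ for $C\neq C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x_j\in C$, the numbers $e^{2\pi ib\cdot x_j}$, $b\in B$, have an average of modulus $1$, so they are all equal. As $0\in B$, this gives $b\cdot x_j\in\bz$. The set $-C+\bz^d$ is mapped into itself by every $\sigma_l$, because
$$\sigma_l(-x_{j+1}+k)=-x_j+(l-l_j+R^Tk).$$
It therefore contains $\Lambda(C)$, so $b\cdot\lambda\in\bz$ for $\lambda\in\Lambda(C)$. Thus $e_\lambda(Rx-b)=e_{R^T\lambda}(x)$, and \eqref{eqS} gives (i).

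(ii) By \eqref{eqcyc} we have $-x_j=\sigma_{l_j\dots l_{p-1}}(-x_0)$ for $0\leq j<p$. Hence
\begin{equation}\label{eqorbit}
\Lambda(C)=\{\sigma_u(-x_0):u\text{ a nonempty finite word}\},
\end{equation}
which gives existence, with $r\lambda\in\Lambda(C)$. If $\sigma_l(s)=\sigma_{l'}(t)$ with $s,t\in\Lambda$, then $S_le_s=S_{l'}e_t\neq0$. Different isometries $S_l$ have orthogonal ranges, so $l=l'$, and then $s=t$. Finally, $r$ deletes the first letter of $u$ in \eqref{eqorbit}, and $r(-x_j)=-x_{j+1}$. This describes the sequence $(r^n\lambda)$, and shows that $\lambda$ determines $C$.
\end{proof}

\begin{lemma}\label{lemK}
Let $C,C'$ be extreme cycles, and let $K:\Lambda(C)\times\Lambda(C')\to\bc$ be any function that satisfies \eqref{eqK} for all $s,t,l,l'$. If $C\neq C'$, then $K=0$. If $C=C'$, then $K(s,t)=c\,\delta_{st}$ for a constant $c$.
\end{lemma}

\begin{proof}
Suppose $K(s,t)\neq0$, and write $s=\sigma_l(rs)$, $t=\sigma_{l'}(rt)$. By \eqref{eqK}, $l=l'$ and $K(rs,rt)\neq0$. So $rs-rt=(R^T)^{-1}(s-t)$, and the step can be repeated:
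$$r^ns-r^nt=(R^T)^{-n}(s-t),\quad(n\geq0).$$
The left side takes finitely many values, and the right side tends to $0$. Both therefore vanish for large $n$, so $s=t$, and in particular $C=C'$. On the diagonal, \eqref{eqK} and \eqref{eqorbit} give $K(s,s)=K(-x_0,-x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By Lemma \ref{lemr}(i) and \eqref{eqcuntz},
\begin{equation}\label{eqact}
S_le_\lambda=e_{\sigma_l(\lambda)},\qquad S_{l'}^*e_{\sigma_l(\lambda)}=\delta_{ll'}e_\lambda,\qquad(\lambda\in\Lambda(C)).
\end{equation}
Every point of $\Lambda(C)$ has the form $\sigma_l(\lambda)$ with $\lambda\in\Lambda(C)$, so (i) follows.

Let $A:\HH(C)\to L^2(\mu_B)$ be a bounded operator with $AS_l=S_lA$ for all $l$. The kernel $K(s,t)=\ip{Ae_s}{e_t}$ on $\Lambda(C)\times\Lambda(C')$ satisfies \eqref{eqK}, because
$$\ip{Ae_{\sigma_l(s)}}{e_{\sigma_{l'}(t)}}=\ip{S_lAe_s}{S_{l'}e_t}=\delta_{ll'}\ip{Ae_s}{e_t}.$$
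Take first the inclusion map for $A$. Since $\|e_s\|=1$, Lemma \ref{lemK} gives (ii) and (iii). Take next any intertwiner $A:\HH(C)\to\HH(C')$. The lemma gives $A=0$ if $C\neq C'$, and $A=cI$ if $C=C'$. This is (v).

It remains to prove (iv); write $w=w(C)$. By \eqref{eqact}, exactly one of the vectors $S_l^*e_\lambda$ is nonzero, and it equals $e_{r\lambda}$. By induction $\epsilon_C(\lambda)$ exists and is unique, and
\begin{equation}\label{eqcode}
\epsilon_C(\sigma_l(\lambda))=l\,\epsilon_C(\lambda).
\end{equation}
Since $\sigma_w(-x_0)=-x_0$, we get $\epsilon_C(-x_0)=\underline w$, and then $\epsilon_C(\sigma_u(-x_0))=u\underline w$. So $\epsilon_C$ maps $\Lambda(C)$ onto $\Gamma(w)$. By \eqref{eqcode}, the kernel $K(s,t)=\delta_{\epsilon_C(s),\epsilon_C(t)}$ satisfies \eqref{eqK}, so $\epsilon_C$ is injective by Lemma \ref{lemK}. Thus $W_C$ is a bijection between orthonormal bases and extends to a unitary, and \eqref{eqcode} is the intertwining relation. If $w$ were a power of a word of length $k<p$, then $\epsilon_C(-x_k)=l_kl_{k+1}\dots=\underline w=\epsilon_C(-x_0)$, although $x_k\neq x_0$. So $w$ is minimal.
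\end{proof}

\section{Cycles associated to minimal words}

In \cite{DJ12}, part (v) is deduced from the corresponding facts about the representations $\rho_w$. We did not use those facts. They now follow, because every minimal word is the word of an extreme cycle. The systems below are among the monomial representations on the circle studied in \cite{BrJo99}.

\begin{example}\label{exwords}
Fix $m\geq1$ and let
$$d=1,\quad R=N,\quad B=\{0,\dots,N-1\},\quad q=N^m-1,\quad L=qB.$$
Then $\mu_B$ is Lebesgue measure on $[0,1]$ and has no overlap. Since $q\equiv-1\pmod N$, the matrix $H$ is the Fourier matrix of order $N$, so $(B,L)$ is a Hadamard pair.

Let $w=l_0\dots l_{p-1}$ be a minimal word over $L$ whose length divides $m$. Write $l_j=qa_j$, extend $(a_j)$ with period $p$, and set
$$x_j=a_j+Na_{j+1}+\dots+N^{m-1}a_{j+m-1}.$$
Then $Nx_{j+1}=x_j+l_j$. The base $N$ digits of $x_j$ determine the sequence $a_j,a_{j+1},\dots$. Hence $x_i=x_j$ with $0\leq i<j<p$ would give this sequence the period $\gcd(j-i,p)<p$, contrary to minimality. So $\{x_0,\dots,x_{p-1}\}$ is an $L$-cycle with word $w$, and it determines $w$ up to cyclic permutation. It is extreme because its points are integers.
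\end{example}

\begin{corollary}\cite{BrJo99}, \cite[Theorem 2.3]{DJ12}
Let $w,w'$ be minimal words over an alphabet of $N$ letters. Then $\rho_w$ is irreducible, and it is disjoint from $\rho_{w'}$ unless $w'$ is a cyclic permutation of $w$.
\end{corollary}

\begin{proof}
In Example \ref{exwords}, let $m$ be a common multiple of the two lengths and identify the alphabet with $L$. Apply Theorem \ref{thmain}(iv) and (v) to the two cycles.
\end{proof}

\end{document}
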